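\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vf}{\vec{f}\,}
\newcommand{\vxi}{\vec{\xi}\,}
\newcommand{\vu}{\vec{u}}
\newcommand{\wh}{\widehat}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A short proof of the sharp maximal function estimate]{A short proof of the
sharp maximal function estimate for linear and multilinear pseudo-differential
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimates of Park and Tomita for the sharp
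maximal function of linear and multilinear pseudo-differential operators with exotic
symbols of critical order. The only results from Fourier analysis that it needs are
the Plancherel theorem and the Hausdorff--Young inequality. One argument covers every
degree of multilinearity, every type $(\rho,\delta)$ with $0\le\rho,\delta<1$, and
every exponent $1\le r\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Given $0<t<\infty$, a cube $Q$ in $\Rn$ and a measurable function $g$, write
$$\av{g}{t,Q}:=\bigg(\frac{1}{|Q|}\int_Q|g(y)|^t\,dy\bigg)^{\frac1t}.$$
Cubes always have sides parallel to the axes, and $\ell(Q)$ is the side-length of $Q$.
The sharp maximal function of Fefferman and Stein \cite{FS} and its inhomogeneous
$L^t$ variant are
\begin{align*}
\mathscr{M}^{\sharp}g(x)&:=\sup_{Q\ni x}\,\inf_{c\in\mathbb{C}}\av{g-c}{1,Q},\\
\mathcal{M}_t^{\sharp}g(x)&:=\sup_{Q\ni x,\ \ell(Q)\ge1}\av{g}{t,Q}
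+\sup_{Q\ni x,\ \ell(Q)<1}\,\inf_{c\in\mathbb{C}}\av{g-c}{t,Q}.
\end{align*}
We shall compare them with the $L^r$ form of the multi-sublinear maximal function of
Lerner, Ombrosi, P\'erez, Torres, and Trujillo-Gonz\'alez \cite{LOPTT},
$$\mathbf{M}_r\vf(x):=\sup_{Q\ni x}\prod_{j=1}^l\av{f_j}{r,Q},
\qquad \vf=(f_1,\dots,f_l).$$
For $l=1$ this is the Hardy--Littlewood type maximal function $\mathrm{M}_rf$. A
pointwise comparison of this kind allows an operator to inherit the weighted
inequalities satisfied by $\mathbf{M}_r$.

Let $l\ge1$, $m\in\R$ and $0\le\rho,\delta\le1$. A smooth function $\sigma(x,\vxi)$ of
$x\in\Rn$ and $\vxi=(\xi_1,\dots,\xi_l)\in(\Rn)^l$ lies in the H\"ormander class
$\mathbb{M}_lS^m_{\rho,\delta}(\Rn)$ if
\begin{equation}\label{class}
\big|\partial_x^{\alpha}\partial_{\vxi}^{\beta}\sigma(x,\vxi)\big|
\le C_{\alpha,\beta}\big(1+|\vxi|\big)^{m+\delta|\alpha|-\rho|\beta|}
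\end{equation}
for all multi-indices $\alpha$ and $\beta$. Its operator acts on Schwartz functions
$f_1,\dots,f_l\in\mathscr{S}(\Rn)$ by
$$T_\sigma\vf(x):=\int_{(\Rn)^l}\sigma(x,\vxi)\prod_{j=1}^l\wh{f_j}(\xi_j)\,
e^{2\pi i x\cdot(\xi_1+\dots+\xi_l)}\,d\vxi,$$
where $\wh f(\xi):=\int f(u)e^{-2\pi i u\cdot\xi}\,du$. When $l=1$, the class is the
usual $S^m_{\rho,\delta}(\Rn)$.

Chanillo and Torchinsky \cite{CT} proved that
$\mathscr{M}^\sharp(T_\sigma f)\lesssim \mathrm{M}_2f$ for linear symbols of order
$-\frac n2(1-\rho)$ with $\delta<\rho<1$. Miyachi and Yabuta \cite{MY} reached
$\delta=\rho$ and $1<r\le2$ under the restriction $0<\rho\le\frac r2$, and Naibo
\cite{Na} treated bilinear operators with $r=2$ and $0<\rho<\frac12$. The restrictions
on $\rho$ were removed by Park and Tomita. The following statement combines the two
main results of \cite{PT1} (Theorems 1.1 and 1.4 there), in which $\rho>0$, with the
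case $\rho=0$ from \cite{PT2}.

\begin{known}[\cite{PT1,PT2}]\label{thmA}
Let $l\ge1$, $1<r\le2$, $0\le\rho<1$ and $m\le-\frac{nl}{r}(1-\rho)$. If
$\sigma\in\mathbb{M}_lS^m_{\rho,\rho}(\Rn)$, then
\begin{equation}\label{mainest}
\mathcal{M}^\sharp_{r/l}\big(T_\sigma\vf\big)(x)\lesssim\mathbf{M}_r\vf(x),
\qquad x\in\Rn,
\end{equation}
for all $f_1,\dots,f_l\in\mathscr{S}(\Rn)$.
\end{known}

For linear operators and the homogeneous sharp maximal function, Wang showed that the
condition $\delta\le\rho$ can be dropped.

\begin{known}[\cite{W1,W2}]\label{thmB}
Let $1<r\le2$, $0\le\rho\le1$ and $0\le\delta<1$. If
$\sigma\in S^{-\frac nr(1-\rho)}_{\rho,\delta}(\Rn)$, then
$\mathscr{M}^\sharp(T_\sigma f)(x)\lesssim\mathrm{M}_rf(x)$ for all
$f\in\mathscr{S}(\Rn)$.
\end{known}

The paper \cite{W2} also has an estimate at $r=1$, for $\rho>0$, in which the
oscillation is measured with an exponent smaller than $1$. Bilinear operators with
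$\delta>\rho$ are considered in \cite{W3}.

The proof of Theorem \ref{thmA} in \cite{PT1,PT2} rests on the boundedness theorems of
Calder\'on and Vaillancourt \cite{CV}, Fefferman \cite{Fe}, and Kato, Miyachi, and
Tomita \cite{KMT}, together with the symbolic calculus, Sobolev embeddings and a trace
theorem. Each $f_j$ is cut into a near and a far part. The place of the cut depends on
the size of the cube, on the frequency, and on whether $\rho=0$,
$0<\rho<\frac r{2l}$ or $\rho\ge\frac r{2l}$. The proof of Theorem \ref{thmB} likewise
combines $L^2$ boundedness theorems with such cuts in several frequency ranges.

The purpose of this paper is to prove Theorem \ref{thmA} without any boundedness
theorem for pseudo-differential operators, without cutting the $f_j$, and without
distinguishing cases in $l$, $r$ or $\rho$. The argument yields somewhat more at no
extra cost.

\begin{theorem}\label{main}
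Let $l\ge1$, $1\le r\le2$, $0\le\rho<1$, $0\le\delta<1$ and
$m\le-\frac{nl}{r}(1-\rho)$. If $\sigma\in\mathbb{M}_lS^m_{\rho,\delta}(\Rn)$, then
\eqref{mainest} holds for all $f_1,\dots,f_l\in\mathscr{S}(\Rn)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorem \ref{thmA}, and also Theorem \ref{thmB} apart from
the Calder\'on--Zygmund case $\rho=1$. The proof uses \eqref{class} only for
$|\alpha|\le1$ and $|\beta|\le2N$, where $N$ is the least integer larger than
$\frac{nl}{2r}$.
\end{remark}

Here is the idea. At the critical order, the piece of $T_\sigma\vf$ with frequencies of
size $2^k$ is bounded at a point $z$ by a weighted $L^r$ average $E_k(z)$ of
$f_1\otimes\dots\otimes f_l$ at scale $2^{-k\rho}$. This bound has no decay in $k$.
However, if the symbol is frozen at $z$, Plancherel's theorem shows that the mean of the
piece over a small cube of side $s$ centered at $z$ is at most a constant times
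$$\big((2^ks)^{-\frac n2}+2^{k\delta}s\big)E_k(z).$$
Both terms are small when $2^{-k}\ll s\ll2^{-k\delta}$, and there is room for such an
$s$ because $\delta<1$. It then remains to average in $z$.

The individual devices have earlier sources. The dyadic decomposition and the treatment
of low frequencies go back to \cite{CT}. Bounding a dyadic piece by a local norm
through the Plancherel or Hausdorff--Young inequality is done in
\cite{CT,MRS,MT,PT1}. The gain $(2^k\ell(Q))^{-n/2}$ from an $L^2$ estimate appears,
with a loss in the exponent, in \cite{PT2,W2}. Freezing the symbol on subcubes is taken
from Wang \cite{W1,W2}, whose argument is the closest to ours; he keeps the size of
the subcubes fixed over a block of frequencies and then iterates. Dividing the function
by a polynomial and moving that polynomial onto the symbol is the device of Hwang's
proof \cite{Hw} of the Calder\'on--Vaillancourt theorem. Our contribution is to combine
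these into a single local estimate, Proposition \ref{local} below, and to observe that
nothing else is needed once $s$ is allowed to depend on $k$.

We finally record the weighted consequence. Let $1<q_1,\dots,q_l<\infty$ and
$1/q=1/q_1+\dots+1/q_l$. Following \cite{LOPTT}, a tuple of weights
$\vec w=(w_1,\dots,w_l)$ is said to be in $A_{(q_1,\dots,q_l)}$ if
$$\sup_Q\,\av{v_{\vec w}}{1,Q}^{1/q}\prod_{j=1}^l\av{w_j^{1-q_j'}}{1,Q}^{1/q_j'}<\infty,
\qquad\text{where}\quad v_{\vec w}:=\prod_{j=1}^lw_j^{q/q_j}.$$
For $l=1$ this is the Muckenhoupt class $A_q$. The next theorem contains
\cite[Theorem 1.6]{PT1}, and it is deduced from the pointwise estimate in the same way
as there.

\begin{theorem}\label{weighted}
Let $l$, $r$ and $\sigma$ be as in Theorem \ref{main}, let $r<p_1,\dots,p_l<\infty$,
and let $1/p=1/p_1+\dots+1/p_l$. If $\vec w\in A_{(p_1/r,\dots,p_l/r)}$, then
$$\big\|T_\sigma\vf\big\|_{L^p(v_{\vec w})}\lesssim\prod_{j=1}^l\|f_j\|_{L^{p_j}(w_j)}$$
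for all $f_1,\dots,f_l\in\mathscr{S}(\Rn)$.
\end{theorem}

\medskip
{\bf Notation.}
We put $\N_0:=\{0,1,2,\dots\}$. The cube with center $z$ and side-length $s$ is
$Q(z,s)$, the indicator of a set $B$ is $\chi_B$, and $q'$ is the exponent conjugate to
$q$. We write $X\lesssim Y$ when $X\le CY$ with $C$ independent of the functions,
points, cubes and scales involved, and in particular of $k$.

\medskip
{\bf Organization.}
Section \ref{secdec} fixes the dyadic decomposition. Two estimates for a single dyadic
piece are proved in Section \ref{seckey}, and Section \ref{secmain} sums them to give
Theorem \ref{main}. Theorem \ref{weighted} is derived in Section \ref{secw}.

\section{Decomposition of pseudo-differential operators}\label{secdec}

The class $\mathbb{M}_lS^m_{\rho,\delta}(\Rn)$ grows with $m$ and with $\delta$. We may
therefore assume from now on that
$$m=-\frac{nl}{r}(1-\rho)\qquad\text{and}\qquad 0\le\rho\le\delta<1.$$
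We fix $f_1,\dots,f_l\in\mathscr{S}(\Rn)$ and set $t:=r/l$, so that $0<t\le2$.

Take a smooth function $\varphi$ on $(\Rn)^l$ that equals $1$ for $|\vxi|\le1$ and
vanishes for $|\vxi|\ge2$. Let $\sigma_0(x,\vxi):=\sigma(x,\vxi)\varphi(\vxi)$ and
$$\sigma_k(x,\vxi):=\sigma(x,\vxi)\big(\varphi(2^{-k}\vxi)-\varphi(2^{1-k}\vxi)\big),
\qquad k\ge1.$$
By dominated convergence, we have at every point
$$T_\sigma\vf=\sum_{k\in\N_0}G_k,\qquad G_k:=T_{\sigma_k}\vf.$$
Since $1+|\vxi|$ is comparable to $2^k$ on the support of $\sigma_k$, \eqref{class} gives
\begin{equation}\label{piece}
\big|\partial_x^\alpha\partial_{\vxi}^\beta\sigma_k(x,\vxi)\big|
\lesssim2^{k(m+\delta|\alpha|-\rho|\beta|)}\chi_{B_k}(\vxi),
\qquad B_k:=\big\{|\vxi|\le2^{k+1}\big\}.
\end{equation}

Fix an integer $N>\frac{nl}{2r}$ and put $h_k:=2^{-k\rho}$. For $z\in\Rn$ define a
Schwartz function of $\vu=(u_1,\dots,u_l)\in(\Rn)^l$ and its normalized $L^r$ norm by
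$$F_{k,z}(\vu):=\Big(1+\frac{|\vu|^2}{h_k^2}\Big)^{-N}\prod_{j=1}^lf_j(z+u_j),
\qquad E_k(z):=h_k^{-\frac{nl}{r}}\,\|F_{k,z}\|_{L^r((\Rn)^l)}.$$

\section{Key estimates}\label{seckey}

The first proposition controls $G_k$ near $z$ by $E_k(z)$. The second controls the
means of $E_k$ by the maximal function.

\begin{proposition}\label{local}
Let $k\in\N_0$ and $z\in\Rn$. Then
\begin{align}
\big|G_k(z+y)-G_k(z)\big|&\lesssim2^k|y|\,E_k(z)
&&\text{if }\ |y|\le\sqrt n\,h_k,\label{lip}\\
\av{G_k}{2,Q(z,s)}&\lesssim\big((2^ks)^{-\frac n2}+2^{k\delta}s\big)E_k(z)
&&\text{if }\ 0<s\le h_k.\label{small}
\end{align}
\end{proposition}

\begin{proposition}\label{mean}
For every $k\in\N_0$, every cube $Q$ and every $x\in Q$,
$$\av{E_k}{t,Q}\lesssim\mathbf{M}_r\vf(x).$$
\end{proposition}

We shall use the following elementary fact about iterated averages.

\begin{lemma}\label{fubini}
Let $0<q<\infty$ and $s>0$. Let $Q$ be a cube, and let $Q_s$ be the concentric cube of
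side-length $\ell(Q)+s$. Then
\begin{align}
\frac1{|Q|}\int_Q\av{g}{q,Q(z,s)}^q\,dz&\le2^n\av{g}{q,Q_s}^q,\label{upper}\\
\frac1{|Q|}\int_Q\av{g}{q,Q(z,s)}^q\,dz&\ge2^{-n}\av{g}{q,Q}^q
\qquad\text{if }\ s\le\ell(Q).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
By Fubini's theorem, the left-hand side equals
$$\int_{\Rn}|g(u)|^q\,\frac{|Q\cap Q(u,s)|}{|Q|\,s^n}\,du.$$
The fraction vanishes outside $Q_s$ and never exceeds
$\max(\ell(Q),s)^{-n}\le2^n/|Q_s|$. If $u\in Q$ and $s\le\ell(Q)$, it is at least
$2^{-n}/|Q|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write $h=h_k$, $F=F_{k,z}$, $E=E_k(z)$ and
$e_y(\vxi):=e^{2\pi i y\cdot(\xi_1+\dots+\xi_l)}$, and let
$$L:=\big(I-(2\pi h)^{-2}\Delta_{\vxi}\big)^N.$$
The Fourier transform of $\prod_jf_j(z+u_j)=(1+|\vu|^2/h^2)^NF(\vu)$ is
$e_z(\vxi)\prod_j\wh{f_j}(\xi_j)=L\wh F(\vxi)$. Integrating by parts, we obtain
\begin{equation}\label{repr}
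G_k(z+y)=\int\sigma_k(z+y,\vxi)\,e_y(\vxi)\,L\wh F(\vxi)\,d\vxi
=\int a(y,\vxi)\,e_y(\vxi)\,\wh F(\vxi)\,d\vxi,
\end{equation}
where $a(y,\cdot):=e_{-y}\,L[\sigma_k(z+y,\cdot)\,e_y]$. By Leibniz's rule,
$$a(y,\vxi)=\sum_{|\beta|+|\gamma|\le2N}c_{\beta,\gamma}\Big(\frac yh\Big)^{\gamma}
h^{-|\beta|}\,\partial_{\vxi}^\beta\sigma_k(z+y,\vxi)$$
with constants $c_{\beta,\gamma}$ that depend only on $n$, $l$ and $N$. As
$h^{-1}=2^{k\rho}\le2^{k\delta}$, it follows from \eqref{piece} that
\begin{equation}\label{abound}
|a(y,\vxi)|+2^{-k\delta}|\nabla_ya(y,\vxi)|\lesssim2^{km}\chi_{B_k}(\vxi)
\qquad\text{for }\ |y|\le\sqrt n\,h.
\end{equation}
Next, since $r'\ge2$, the inequalities of H\"older and Hausdorff--Young give, for
$q=1,2$,
\begin{equation}\label{HY}
2^{km}\|\wh F\|_{L^q(B_k)}\le2^{km}|B_k|^{\frac1r-\frac1{q'}}\|F\|_{L^r}
\lesssim2^{-\frac{knl}{q'}}E.
\end{equation}
The last step uses $\|F\|_{L^r}=2^{-k\rho nl/r}E$ and the value of $m$.

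Now freeze the amplitude in \eqref{repr} at $y=0$, that is, put
$$U(y):=\int H(\vxi)\,e_y(\vxi)\,d\vxi,\qquad H:=a(0,\cdot)\,\wh F.$$
Then $U(0)=G_k(z)$. By \eqref{abound}, the mean value theorem and \eqref{HY} with $q=1$,
\begin{equation}\label{freeze}
|G_k(z+y)-U(y)|\lesssim2^{k\delta}|y|\,E\qquad\text{for }\ |y|\le\sqrt n\,h.
\end{equation}
Moreover $|e_y-1|\lesssim2^k|y|$ on $B_k$, so
$|U(y)-U(0)|\lesssim2^k|y|\,\|H\|_{L^1}\lesssim2^k|y|\,E$. Together with
\eqref{freeze}, this proves \eqref{lip}.

For \eqref{small}, apply Minkowski's inequality in $\xi_2,\dots,\xi_l$ and Plancherel's
theorem in $\xi_1$, then the Cauchy--Schwarz inequality, and finally \eqref{HY} with
$q=2$:
\begin{align*}
\|U\|_{L^2(\Rn)}
&\le\int_{|\xi_2|,\dots,|\xi_l|\le2^{k+1}}
\|H(\cdot,\xi_2,\dots,\xi_l)\|_{L^2(\Rn)}\,d\xi_2\cdots d\xi_l\\
&\lesssim2^{\frac{kn(l-1)}2}\|H\|_{L^2((\Rn)^l)}\lesssim2^{-\frac{kn}2}E.
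\end{align*}
(If $l=1$, there is no outer integral.) Hence
$\av{U}{2,Q(0,s)}\lesssim(2^ks)^{-n/2}E$, and \eqref{small} follows from
\eqref{freeze}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Put $\theta:=2Nr-nl>0$ and $s_\nu:=2^\nu h_k$. We have
$$\Big(1+\frac{|\vu|^2}{h_k^2}\Big)^{-Nr}\lesssim
\sum_{\nu\in\N_0}2^{-2Nr\nu}\prod_{j=1}^l\chi_{Q(0,s_\nu)}(u_j),$$
and therefore
$E_k(z)^r\lesssim\sum_\nu2^{-\theta\nu}\prod_j\av{f_j}{r,Q(z,s_\nu)}^r$. Raise this to
the power $1/l\le1$ and average over $z\in Q$. H\"older's inequality and \eqref{upper}
yield
\begin{align*}
\av{E_k}{t,Q}^t
&\lesssim\sum_{\nu\in\N_0}2^{-\frac{\theta\nu}l}\prod_{j=1}^l
\bigg(\frac1{|Q|}\int_Q\av{f_j}{r,Q(z,s_\nu)}^r\,dz\bigg)^{\frac1l}\\
&\lesssim\sum_{\nu\in\N_0}2^{-\frac{\theta\nu}l}
\bigg(\prod_{j=1}^l\av{f_j}{r,Q_{s_\nu}}\bigg)^{t}
\lesssim\big(\mathbf{M}_r\vf(x)\big)^t,
\end{align*}
because each cube $Q_{s_\nu}$ contains $x$.
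\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Let $Q$ be any cube containing $x$, and set
$$c_Q:=\sum_{k\in\N_0:\,2^k\ell(Q)<1}G_k(x).$$
The sum is empty when $\ell(Q)\ge1$. Thus both terms of
$\mathcal{M}^\sharp_t(T_\sigma\vf)(x)$ are controlled once we show that
\begin{equation}\label{goal}
\av{T_\sigma\vf-c_Q}{t,Q}\lesssim\mathbf{M}_r\vf(x).
\end{equation}

Suppose first that $2^k\ell(Q)<1$. Then $\ell(Q)\le h_k$, so \eqref{lip} with $y=x-z$
gives $|G_k(z)-G_k(x)|\lesssim2^k\ell(Q)E_k(z)$ for all $z\in Q$. By Proposition
\ref{mean},
\begin{equation}\label{low}
\av{G_k-G_k(x)}{t,Q}\lesssim2^k\ell(Q)\,\mathbf{M}_r\vf(x).
\end{equation}

Suppose next that $2^k\ell(Q)\ge1$, and choose
$$s:=\min\big(\ell(Q),\,2^{-k(1+\delta)/2}\big).$$
Then $s\le\ell(Q)$, and $s\le h_k$ because $\rho\le\delta<1$. We apply in turn
\eqref{lower}, H\"older's inequality with $t\le2$, \eqref{small}, and Proposition
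\ref{mean}:
\begin{equation}\label{high}
\begin{aligned}
\av{G_k}{t,Q}
&\lesssim\bigg(\frac1{|Q|}\int_Q\av{G_k}{2,Q(z,s)}^t\,dz\bigg)^{\frac1t}
\lesssim\big((2^ks)^{-\frac n2}+2^{k\delta}s\big)\av{E_k}{t,Q}\\
&\lesssim\Big(\big(2^k\ell(Q)\big)^{-\frac n2}+2^{-\frac{k(1-\delta)}4}\Big)
\mathbf{M}_r\vf(x).
\end{aligned}
\end{equation}

With $\tau:=\min(1,t)$, the functional $\av{\cdot}{t,Q}^\tau$ is countably subadditive.
By \eqref{low} and \eqref{high}, $\av{T_\sigma\vf-c_Q}{t,Q}^\tau$ is at most a constant
times $(\mathbf{M}_r\vf(x))^\tau$ multiplied by
$$\sum_{k:\,2^k\ell(Q)<1}\big(2^k\ell(Q)\big)^\tau
+\sum_{k:\,2^k\ell(Q)\ge1}\big(2^k\ell(Q)\big)^{-\frac{n\tau}2}
+\sum_{k\in\N_0}2^{-\frac{k\tau(1-\delta)}4}.$$
These geometric series are bounded independently of $Q$. This proves \eqref{goal}, and
with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{weighted} (from Theorem \ref{main})}\label{secw}

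We quote two facts about weights.
\begin{enumerate}
\item If $1<q_1,\dots,q_l<\infty$, $1/q=\sum_j1/q_j$ and
$\vec w\in A_{(q_1,\dots,q_l)}$, then $v_{\vec w}\in A_{lq}$ and
$\|\mathbf{M}_1\vec g\,\|_{L^q(v_{\vec w})}\lesssim\prod_j\|g_j\|_{L^{q_j}(w_j)}$
\cite[Theorems 3.6 and 3.7]{LOPTT}.
\item If $1<q<\infty$, $v\in A_q$ and $g\in L^q(v)$, then
$\|g\|_{L^q(v)}\lesssim\|\mathscr{M}^\sharp g\|_{L^q(v)}$. This is the weighted
Fefferman--Stein inequality; see \cite[Lemma 7.10]{Du}.
\end{enumerate}

Let $G:=T_\sigma\vf$, $v:=v_{\vec w}$ and $\tau:=\min(1,t)$. We have
$p/\tau\ge lp/r>1$, and (1) shows that $v\in A_{lp/r}\subset A_{p/\tau}$. Integration
by parts in $\xi_1$ shows that $G$ is bounded and rapidly decreasing. Since $v$ is
doubling, it follows that $|G|^\tau\in L^{p/\tau}(v)$. The inequality
$\big||b|^\tau-|c|^\tau\big|\le|b-c|^\tau$ and H\"older's inequality give
$\mathscr{M}^\sharp(|G|^\tau)\le(\mathcal{M}_t^\sharp G)^\tau$. Hence, by (2) applied to
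$|G|^\tau$, Theorem \ref{main}, and (1) applied to $g_j=|f_j|^r$ with $q_j=p_j/r$,
$$\|G\|_{L^p(v)}\lesssim\big\|\mathcal{M}_t^\sharp G\big\|_{L^p(v)}
\lesssim\big\|\mathbf{M}_r\vf\big\|_{L^p(v)}
\lesssim\prod_{j=1}^l\|f_j\|_{L^{p_j}(w_j)}.$$
The proof is complete.\qed

\end{document}
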